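\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gr}{\mathsf G}
\newcommand{\Hh}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Transcendental cogrowth for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{cogrowth series} of a group with a finite generating set counts, by length, the words that represent the identity. For a virtually free group it is algebraic, so its radius of convergence is an algebraic number. We prove that there is a word-hyperbolic group with a finite, non-symmetric generating set for which this radius is transcendental. For symmetric generating sets we obtain a transcendental radius on a free product of two abelian groups, and a transcendental cogrowth series on the product of any closed hyperbolic $3$-manifold group with a suitable finite group.
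\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a group and let $S\subseteq G$ be a finite generating set, by which we always mean a set that generates $G$ as a semigroup. We write $\mathrm{CL}(n;G,S)$ for the number of words of length $n$ over $S$ that represent $1$. The \emph{cogrowth series} is
\[
F_{G;S}(t)=\sum_{n\ge0}\mathrm{CL}(n;G,S)\,t^n ,
\]
and $\rho_{G,S}$ is its radius of convergence. The random walk with uniform steps in $S$ has spectral radius $1/(|S|\rho_{G,S})$, and it visits its starting point $F_{G;S}(1/|S|)$ times on average.

When $G$ is virtually free, the series is algebraic by the theorem of Muller and Schupp \cite{MS}. Bell, Liu and Mishna \cite{BLM} made this effective for free products of finite groups. They computed radii of convergence for both symmetric and non-symmetric generating sets, and asked which real numbers occur as radii. Hyperbolic groups are the natural next class. Their word problem is solvable in linear time and their growth series are rational, yet their cogrowth is not expected to be algebraic \cite{GL,Go}. The best known form of this problem is Sarnak's question whether the spectral radius of a surface group is transcendental (see \cite{KP}). As far as we know, no generating set of any hyperbolic group has been shown to have a transcendental spectral radius. Our main result is that one exists.

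\begin{theorem}\label{thm:main}
There is a word-hyperbolic group $G$ with a finite generating set $S$ such that $\rho_{G,S}$ is transcendental.
\end{theorem}

The set $S$ that we produce is not symmetric. The same method gives two results for symmetric sets. The first concerns groups very close to those of \cite{BLM}.

\begin{theorem}\label{thm:abelian}
There are a finite abelian group $K$ and a finite symmetric generating set $S$ of $G=(\Z^5\times K)\star\Z/2\Z$ such that $\rho_{G,S}$ is transcendental.
\end{theorem}

\begin{theorem}\label{thm:manifold}
Let $H$ be the fundamental group of a closed hyperbolic $3$-manifold. There are a finite group $K$ and a finite symmetric generating set $S$ of the hyperbolic group $G=H\times K$ such that $F_{G;S}(1/|S|)$ is transcendental. In particular, $F_{G;S}(t)$ is not algebraic.
\end{theorem}

All three theorems are proved in \S\ref{sec:trans}. Each proof gives finitely many candidates and shows that one of them works, without saying which. Sarnak's question itself remains open.

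The main difficulty is that a radius of convergence is usually a critical value of an unknown function at an unknown point. We avoid this by using a series whose derivative is finite at its radius of convergence. A free product with $\Z/2\Z$ then turns the \emph{value} of the series at that point into a new radius, and we can arrange for this value to involve a lacunary series. Let $\phi$ extract the coefficient of $1$ from an element of a group algebra, and put $F_\mu(t)=\sum_n\phi(\mu^n)t^n$. The ingredient that we need for Theorem~\ref{thm:main} is the following.

\begin{proposition}\label{prop:finite}
There are a hyperbolic group $\Gamma$ and an element $\mu\in\Z[\Gamma]$, with nonnegative coefficients and generating support, such that $F_\mu'$ is finite at the radius of convergence of $F_\mu$.
\end{proposition}

Gou\"ezel's local limit theorem \cite{Go} rules this out for symmetric $\mu$, which is why the set in Theorem~\ref{thm:main} is not symmetric.

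The closest earlier work is that of Kassabov and Pak \cite{KP}, who obtained transcendental spectral radii by constructing continuum many values, and of Bodart and Osin \cite{BO}. The latter gave finitely presented examples through computability properties of the word problem, as well as a finitely generated example with decidable word problem. It has been conjectured that only virtually free groups have algebraic cogrowth series; see \cite{AER} for the known cases, to which Theorem~\ref{thm:manifold} adds one-ended hyperbolic groups.

We borrow several ideas. The behaviour of free products that we exploit was found by Cartwright \cite{Ca}. Automata were encoded in cogrowth series by Garrabrant and Pak \cite{GP}, and Bodart \cite{Bo} used a finite direct factor to pass from multisets to sets. The group $\Gamma$ is modelled on aperiodic tilings of the hyperbolic plane \cite{GS,Ka}. Cutting paths at barriers is standard \cite{GL,Go}, and factorizations of Green matrices through barriers are also used in \cite{KT}. The continuity argument of \S\ref{sec:green} is of the kind used in the lace expansion \cite{Sl}.

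The paper is organized as follows. In \S\ref{sec:group} we define $\Gamma$ from a transducer. In \S\ref{sec:geom} we study paths in its Cayley graph, and in \S\ref{sec:green} we use this to prove Proposition~\ref{prop:finite}. The transcendence arguments are in \S\ref{sec:trans}, which can be read directly after \S\ref{sec:group}.

\section{A transducer construction and a hyperbolic group}\label{sec:group}

We fix a large multiple $m$ of $20$. A \emph{horizontal letter} is a pair $u=(\sigma,d)$, with \emph{signal} $\sigma\in\{0,\dots,4\}$ and \emph{decoration} $d\in\{0,1\}$. It is \emph{blank} if $\sigma=0$. Let $A$ be the set of the two letters with signal $4$, and let $B$ be the set of the other eight. Let $\mathrm{code}(u)$ be the five-bit word consisting of $0$, then $d$, then $\sigma$ in binary.

The set of states is $Q=\{\text{plain},\text{cap},\text{base}\}\times\Z/m\Z$; a state has a \emph{type} and a \emph{digit}. A transition reads a letter $u\in B$ in a state $q$, writes a word $w$ of length $m$, and moves to a state $q'$ of the same type. Suppose that $u$ has signal $\sigma$ and that $q$ has digit $r$. If $q$ is plain, put $e=\sigma$. Otherwise put $e=2$ when $\sigma=0$ and $e=3$ when $\sigma\in\{1,3\}$, and allow no transition when $\sigma=2$. The new digit $r'$ and a signal $o$ are defined as follows.
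\begin{itemize}
\item If $e\in\{0,1\}$, then $r'=r$ and $o=e$.
\item If $e=2$, then $r'=r+1$, with $o=1$ if $r\ne-1$ and $o=2$ if $r=-1$.
\item If $e=3$, there is a transition only when $r=-1$, and then $r'=0$ and $o=3$.
\end{itemize}
For a plain or cap state, the letter of $w$ in position $m/2$ has signal $o$. The other letters have signal $0$ for a plain state and $1$ for a cap state. For a base state there is a transition only when $o\ne2$, and all letters of $w$ have signal $4$. A transition is determined by $(q,u)$, and also by $(q',u)$.

We choose the decorations of the words $w$ so that:
\begin{enumerate}[label=(D\arabic*)]
\item the decoration of $w$ begins with $\mathrm{code}(u)$ and ends with its reverse;
\item its bit in position $m/2$ is $0$, and it has exactly $m/4$ ones on each side of that position;
\item no binary word of length $m/20$ occurs in two different places among the decorations of the transitions.
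\end{enumerate}
To see that this is possible, choose the unprescribed bits at random. Each word satisfies (D2) with probability at least a constant times $1/m$. Each of the $O(m^4)$ coincidences forbidden by (D3) involves at most two words and has probability at most $2^{10-m/20}$. Thus (D3) holds with positive probability conditionally on (D2) when $m$ is large.

We now define
\[
\Gamma=\langle A\cup B\cup Q\mid uq'=qw\ \text{ for every transition}\rangle .
\]
The relators have length $m+3$, and by (D3) the pieces have length less than $m/10+3$. The presentation is $C'(1/6)$, so $\Gamma$ is hyperbolic. We write $|g|$ for word length in $\Gamma$ and $d$ for the word metric. From now on, $C$ denotes a constant that depends only on $\Gamma$ and may change from line to line.

\subsection{Stacks and supertiles}
A \emph{layer} is a computation of the transducer on a nonempty word, drawn with its input on top and its output below. A \emph{stack} is a sequence of layers, each reading the output of the one above, and its \emph{height} is the number of layers. It is \emph{complete} if its lowest layer has type base. A \emph{supertile} of height $j$ is the output of a complete stack of height $j$ whose top word is one letter. It is a word over $A$ with $m^j$ letters. By climbing the stack we see that each of its subwords $s$ satisfies $|s|\le Cj$.

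A \emph{$0$-strip} is a base layer. For $k\ge1$, a \emph{$k$-strip} is a cap layer above $k$ plain layers. The strips numbered $0,\dots,k$ have total height $\ell_k=(k+1)(k+2)/2$. Between two input letters, the $k+1$ digits of a $k$-strip form a \emph{counter} in $\Z/m^{k+1}\Z$, with the top digit least significant. The rules above say the following.
\begin{itemize}
\item Every input letter adds $1$ to the counter. Signal $2$ cannot be read, and signals $1$ and $3$ can be read only when the counter is $-1$.
\item For $k\ge1$, the output consists of \emph{periods} of length $m^k$, one under each letter written by the cap. Each period has exactly one non-blank letter, in a fixed position.
\item Call the strip \emph{synchronized} if no blank letter is read when the counter is $-1$. A $0$-strip is always synchronized. For $k\geq 1$, a $k$-strip is synchronized if and only if its output has no signal $2$.
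\end{itemize}

\begin{lemma}\label{lem:strips}
\begin{enumerate}[label=(\alph*)]
\item Read upwards, the stack of a supertile consists of a $0$-strip, a $1$-strip, a $2$-strip and so on, the last strip being possibly incomplete.
\item A word made of periods written by a synchronized $(k+1)$-strip can be read in exactly one way by a stack of strips numbered $k,\dots,0$. At the ends of each period, the counter of the $i$-strip has a value $\tau_i$ that depends only on $i$.
\item There are supertiles of every height.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that the stack starts with strips $0,\dots,k$. These are synchronized, so the non-blank input letters of the $k$-strip occupy exactly one residue class modulo $m^{k+1}$. If $h$ plain layers and then a cap come next, these letters have spacing $m^h$, so $h=k+1$. If $k+2$ plain layers came next, some $m^{k+2}$ consecutive letters would include at most one that is not blank, which is impossible.

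For (b), exactly one value $\tau_k$ of the counter at the start of a period makes the $k$-strip synchronized. We then apply induction to its output. For (c), apply (b) to a $(k+1)$-strip that reads one blank letter with counter $0$, and pass to substacks.
\end{proof}

The next lemma says that a fairly short stack determines everything that can lie below it.

\begin{lemma}\label{lem:rigid}
Let $\Theta$ be a stack of height $h$. Suppose that the part of $\Theta$ under one top letter can be completed by $p\ge0$ further layers, and that $h\ge3\sqrt{2p}+6$. Then this completion extends to a completion of $\Theta$. Moreover, the part of $\Theta$ under any top letter has only one completion.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:strips}(a) to the given completion. The lowest layer of $\Theta$ lies in a $k$-strip with $k\le\sqrt{2p}$, so $\Theta$ contains an entire $(k+1)$-strip and an entire $(k+2)$-strip. The latter writes a non-blank letter once every $m^{k+2}$ letters, so the former is synchronized along all of $\Theta$. By Lemma~\ref{lem:strips}(b), its output has a completion by strips $k,\dots,0$. By both parts of that lemma, any completion under a single top letter is a restriction of this one. A layer is determined by its input and its state at any one place, so this completion agrees with the lower layers of $\Theta$ everywhere.
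\end{proof}

Supertiles of equal height are rearrangements of one another in the following strong sense.

\begin{lemma}\label{lem:blocks}
For $k\ge2$ there is a supertile $z_k$ of height $\ell_{k-1}-1$ with the following property. Every supertile of height $j\ge\ell_{k+1}$ is a product of words, called blocks, that all end in $z_k$. Its multiset of blocks is $m^{j-\ell_{k+1}}$ times a multiset that depends only on $k$.
\end{lemma}

\begin{proof}
We may assume that $j=\ell_{k+1}$. The blocks are the supertiles under the letters written by the cap of the $k$-strip. By Lemma~\ref{lem:strips}(b), a block is determined by its top letter and the digits of the plain layers of the $k$-strip at its left end.

Consider a transition of that cap at counter value $\tau$. Since the strip is synchronized, $\tau$ determines the middle letter written. It also determines the plain digits to the left and to the right of that letter. By (D2), it therefore determines the multiset of the $m$ blocks below the transition. Each value of $\tau$ occurs exactly $m$ times, which proves the second claim.

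Within a block, the last letter written by the cap of the $(k-1)$-strip is $(1,0)$, and the plain digits under it are those of $\tau_{k-1}$. We take $z_k$ to be the supertile under this letter.
\end{proof}

\section{Paths with few expensive letters}\label{sec:geom}

We call the letters of $A$, and words over $A$, \emph{cheap}. The letters of $E=A^{-1}\cup B^{\pm1}\cup Q^{\pm1}$ are \emph{expensive}. The \emph{cost} $c(g)$ is the least number of expensive letters in a word for $g$, and $c(y,y')=c(y^{-1}y')$.

A reduced path in the transition graph of the transducer has a reduced input label. By (D1), at most four letters cancel at each end of each factor $w^{\pm1}$ of its output label. Hence $\Gamma$ is a multiple HNN extension of the free group on $A\cup B$. In particular, distinct cheap words represent distinct elements. The cosets of this free group span \emph{horizontal trees} in the Cayley graph, which are the vertices of the Bass--Serre tree $T$. Each edge of $T$ joins an upper tree to a lower one through a family of cells, with \emph{tops} $u$ and \emph{bottoms} $w$. The distance $d_T$ in $T$ satisfies $d_T(y,y')\le c(y,y')\le d(y,y')$.

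\subsection{A bound for irreducible words}
Every word has the form $w_0e_1w_1\cdots e_nw_n$, where $e_i\in E$ and the \emph{runs} $w_i$ are cheap, possibly empty. It is \emph{irreducible} if no subword $w_ie_{i+1}\cdots w_{i'}$ with $i<i'$ is equal in $\Gamma$ to a cheap word.

\begin{proposition}\label{prop:runs}
Let $\gamma$ and $\gamma'$ be irreducible words with $\gamma\gamma'=1$ and with $N$ expensive letters in all. Then their runs satisfy $\sum_i|w_i|\le CN$.
\end{proposition}

\begin{proof}
We may assume that $N\ge1$. Take a van Kampen diagram of least area for $\gamma\gamma'$, read counterclockwise (see \cite{LS}). Its cells form $Q$-corridors. Their tops are reduced words, so none is annular and there are at most $N/2$ of them. They cut the diagram into \emph{regions}, each of which is a tree. The regions and corridors are the vertices and edges of a dual tree.

The boundary of a region consists of \emph{sides}: tops of corridors, bottoms of corridors, runs and single letters. A bottom backtracks along at most four edges between two cells of opposite orientation, and no other backtracking occurs. The edges common to two sides therefore form a path, which we call an \emph{arc}. By planarity there are at most $CN$ arcs. By (D3) and minimality, an arc between two bottoms has fewer than $3m$ edges.

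Call a cell \emph{rising} if it reads its bottom positively in the counterclockwise direction, and \emph{falling} otherwise. Let $f$ be the number of falling cells. Each has at least $m-8$ bottom edges that face an expensive letter, the top of a falling cell, or the bottom of another corridor. Thus $(m-8)f\le N+f+CN$, and so $f\le CN$.

We define \emph{rows} and \emph{shelves} recursively. Each run is a row. Given a row and a corridor, consider the cells of the corridor whose entire bottoms lie on the row. If there are any, they are consecutive and rising. We call them a shelf, and declare its top to be a row belonging to the same run. Since the dual graph is a tree, a corridor contains at most one shelf of each run. Let $I_i$ be the number of shelves of $w_i$, and let $I=\sum I_i$.

Pushing $w_i$ across all of its shelves gives a path made of $2I_i$ letters of $Q^{\pm1}$ and of the row edges that lie under no shelf. Such an edge faces an expensive letter, the top of a falling cell, or a cell whose bottom lies only partly on the row. There are at most two cells of the last kind for each row and each arc that meets it. Rows and arcs are both families of disjoint intervals on the sides, so there are at most $C(N+I)$ such meetings. Hence $\sum|w_i|\le C(N+I)$, and it remains to show that $I\le CN$.

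There are at least $I-N$ pairs of shelves that are consecutive in a corridor. Draw the corridor with its bottom below, and let the left and right shelves of a pair belong to $w_i$ and $w_{i'}$. At most $f$ pairs have a falling cell between their shelves. The boundary intervals from $w_i$ to $w_{i'}$ are disjoint for different pairs in one corridor. So in each corridor at most two of these intervals contain an endpoint of $\gamma$. For all remaining pairs, we call the corridor \emph{regular} for $(i,i')$. In that case $w_i$ precedes $w_{i'}$ within one of the words $\gamma,\gamma'$.

We claim that at most $C\sqrt{\min(I_i,I_{i'})}$ corridors are regular for a given pair $(i,i')$. Say that one corridor is below another if the second lies on the top side of the first. Three pairwise incomparable regular corridors would each be joined to $w_i$, to $w_{i'}$ and to the exterior, giving a planar $K_{3,3}$. So there are at most two maximal regular corridors. Fix one of them, and let $h$ be the number of corridors common to its paths to $w_i$ and to $w_{i'}$ in the dual tree. These include all regular corridors below it.

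Take the segment of the maximal corridor from one shelf to the other. Its bottom is a positive path, and its first and last parts lie on the top of the next common corridor. Since the region is a tree, the whole path lies there. Continuing downwards, we get a stack of height $h$. Under its first and last top letters this stack is completed, inside $w_i$ and $w_{i'}$, by at most $I_i$ and $I_{i'}$ layers respectively. If $h\ge3\sqrt{2\min(I_i,I_{i'})}+6$, then Lemma~\ref{lem:rigid} gives a cheap path in the Cayley graph from a vertex of $w_i$ to a vertex of $w_{i'}$. This contradicts irreducibility, and proves the claim.

The pairs $(i,i')$ that have a regular corridor form a planar graph on at most $N+2$ vertices. After ignoring the order within pairs, this graph has an orientation with outdegrees at most $3$. It follows that
\[
I\le CN+C\sum_i\sqrt{I_i}\le CN+C\sqrt{NI},
\]
and so $I\le CN$.
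\end{proof}

Words of least cost are irreducible, so Proposition~\ref{prop:runs} gives
\begin{equation}\label{eq:cost}
|g|\le C\bigl(c(g)+c(g^{-1})\bigr)\qquad(g\in\Gamma).
\end{equation}

\subsection{Leaves}
We next construct barriers transverse to positive horizontal paths. For distinct horizontal letters $u,u'$, let $p(u,u')$ be the length of the common prefix of their codes, and put
\[
\delta(u,u')=\frac1m\Bigl(p(u,u')+\frac1{m-1}\Bigr).
\]
Note that $\delta(u,u')=1/(m-1)$ when the decorations differ. We fold each horizontal tree slightly. For two edges that leave a vertex with labels $u$ and $u'$, we identify their initial segments of length $\delta(u,u')$. We do the same with the terminal segments of two edges that enter a vertex.

By (D1), two transitions that read $u$ and $u'$ from the same state write words that coincide, after folding, along a length of exactly $m\delta(u,u')$. The same holds for two transitions into the same state. Stretching tops linearly onto bottoms therefore gives, for each edge of $T$, a bijection from a subtree of the folded upper tree to a subtree of the folded lower tree. It preserves orientations and multiplies distances by $m$. We call this map and its inverse \emph{transports}. Points or segments related by successive transports are \emph{parallel}.

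A point is \emph{generic} if its distance to the vertices is irrational, and a \emph{leaf} is a parallel class of generic points. A leaf meets each tree at most once, and the trees that it meets form a subtree of $T$ of bounded degree. Let $V(\lambda)$ be the set of endpoints of the edges that meet the leaf $\lambda$. Then:
\begin{enumerate}[label=(L\arabic*)]
\item At most $C^{n+1}$ points of $V(\lambda)$ lie within $d_T$-distance $n$ of a given vertex, and $d\le C(d_T+1)$ on $V(\lambda)$.
\item If the leaves through two points of a positive segment both meet a tree $X$, then the segment between these points is parallel to a segment of $X$.
\item A positive segment of length at least $3m$ can be transported upwards along at most one edge of $T$.
\end{enumerate}
Here (L2) holds because subtrees are convex, and (L3) follows from (D3).

We project vertices to a tree $X$ by following the geodesic of $T$, alternately taking the nearest point in the domain of the next transport and applying that transport (compare \cite{Mi}). If $\lambda$ meets $X$, it cuts $X$ into two parts. We say that a vertex is \emph{behind} or \emph{ahead of} $\lambda$ according to the part containing its projection. This does not depend on $X$. The two ends of a $Q$-edge have the same projection. Thus an edge joins the two sides exactly when it is horizontal and meets $\lambda$, and it then points from behind to ahead. Along a positive segment, a vertex that is ahead of one leaf is ahead of all earlier leaves.

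A positive segment $J$ is \emph{narrow} if it is parallel to a segment of length at most $1$. For example, a path labelled by a supertile is narrow. By (L3), a narrow segment of length at least $3m$ must first be transported upwards on its way to the short segment. So it has well-defined upward transports $J=J_0,J_1,\dots,J_h$, where $J_h$ is the first of length less than $3m$. We call $h$ the \emph{height} of $J$. Let $f_i$ be the path formed by the whole edges in $J_i$. The downward transport of $f_{i+1}$ is $f_i$ with fewer than $m$ edges removed at each end.

\begin{lemma}\label{lem:narrow}
Let $n\ge1$, and let $J$ be a narrow segment of height at least $Cn$ in a tree $X$. Let $\gamma$ be a path with at most $n$ expensive letters that stays within $d_T$-distance $n$ of $X$ and crosses every leaf through $J$. Then, for some $i\le Cn$, the path $f_i$ is the top of a complete stack of height at most $Cn$. If $J$ lies on a cheap path, then $\gamma$ meets $J$.
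\end{lemma}

\begin{proof}
The points of $J$ that are parallel to points of one expensive edge of $\gamma$ form a segment of length at most $m^n$. By (L2), some subsegment $J'$, of length at least $1/(2n+2)$ times that of $J$, is therefore parallel to part of a run of $\gamma$. By (L3), the transports taking $J'$ to this run go up $i_0$ times and then down $p$ times, where $i_0+p\le n$. The upward ones are those of $J$.

Put $i=i_0+\lceil3\sqrt{2p}\rceil+6$. If $J$ is high enough, the transport of $J'$ into $J_i$ contains an edge of $f_i$. Consider the stack of height $i-i_0$ under $f_i$. Under that edge it is completed by $p$ layers, ending in the run. Lemma~\ref{lem:rigid} now gives the first statement. If $J$ is cheap, there is also a completion under that edge ending in $J$, and the two completions coincide.
\end{proof}

If a path $Z$ is labelled by a supertile of height $j\ge2$, we write $Z=Z_1\cdots Z_m$ for its division into supertiles of height $j-1$.

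\begin{corollary}\label{cor:cross}
There is $\theta_0>0$ such that the following holds for all large $j$. Let $Z$ be a path from $o$ to $o'$ labelled by a supertile of height $j$, and suppose that $c(y,o)$ and $c(o',y')$ are at most $\theta_0j$. Then $y$ is behind, and $y'$ is ahead of, every leaf through $Z_2\cdots Z_{m-1}$. Every path from $y$ to $y'$ with at most $\theta_0j$ expensive letters meets $Z$.
\end{corollary}

\begin{proof}
If $y$ were ahead of such a leaf, a path of least cost from $y$ to $o$ would cross every leaf through $Z_1$ backwards. Only expensive edges do this, and they account for a length of at most $\theta_0jm^{\theta_0j}<m^{j-1}$. The argument for $y'$ is the same. The last statement follows from Lemma~\ref{lem:narrow} with $n=\lceil2\theta_0j\rceil$.
\end{proof}

\section{Bounding the Green function}\label{sec:green}

Give cheap letters a weight $x\le1$ and expensive letters a weight $\eps$. Let $\Gr(g)$ be the total weight of the words that represent $g$, and put $\Gr(y,y')=\Gr(y^{-1}y')$. We consider the hypothesis
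\begin{equation}\label{eq:hyp}
\Gr(w)\le\kappa^{|w|+1}\quad\text{for every cheap word }w .
\end{equation}
Here $|w|$ is the length in $\Gamma$, which may be only logarithmic in the number of letters of $w$. The hypothesis turns out to improve itself.

\begin{proposition}\label{prop:boot}
There are $\kappa>4$ and $\eps_0>0$ such that, whenever $x\le1$ and $\eps\le\eps_0$, the bound \eqref{eq:hyp} implies the same bound with $\kappa/2$ in place of $\kappa$.
\end{proposition}

Until this is proved we assume \eqref{eq:hyp} for a fixed $\kappa$, which will be chosen at the end in terms of $\Gamma$ alone. The letter $\Lambda$ denotes constants that may depend on $\kappa$, and on a parameter $L$ when there is one, but not on $x$, $\eps$ or the parameter $D$ below.

Factor any word for $g$ as $\gamma_0e_1\gamma_1\cdots e_n\gamma_n$, where $e_i\in E$, each $\gamma_i$ equals a cheap word $w_i$ in $\Gamma$, and $n$ is least possible. Then $w_0e_1\cdots e_nw_n$ is irreducible and $n\ge c(g)$. Proposition~\ref{prop:runs} gives $\sum|w_i|\le C(n+|g|)$, so there are at most $C^{n+|g|}$ such irreducible words. Applying \eqref{eq:hyp} to the runs and summing over $n$, we obtain for small $\eps$
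\begin{equation}\label{eq:crude}
\Gr(g)\le\Lambda^{|g|+1}\eps^{c(g)/2}.
\end{equation}
Suppose that a word for $g$ arrives at $y$ with its first expensive letter. By \eqref{eq:cost} we have $|y|\le C(1+|g|+c(y,g))$. Summing \eqref{eq:crude} over these $y$ shows that
\begin{equation}\label{eq:noncheap}
\text{the words for $g$ that are not cheap have total weight at most }\Lambda^{|g|+1}\eps .
\end{equation}

\subsection{Deleting supertiles}
We first show that the Green function across a supertile is very nearly of rank one.

\begin{lemma}\label{lem:swap}
There are $\theta\in(0,\theta_0)$ and $j_0$, depending only on $\Gamma$, with the following property. Given $L,D\ge1$, let $\eps$ be small enough. If $z$ is a supertile of height $j>j_0$, and $a_1,a_2,b_1,b_2\in\Gamma$ have length at most $Lj$ and cost at most $\theta j$, then
\[
\bigl|\Gr(a_1zb_1)\Gr(a_2zb_2)-\Gr(a_1zb_2)\Gr(a_2zb_1)\bigr|\le e^{-Dj}.
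\]
\end{lemma}

\begin{proof}
Let $Z$ be a path from $o$ to $o'$ labelled by a supertile of height $j$. Let $\lambda_Z$ be the leaf through the point with parameter $1/\sqrt2$ on its last edge. For $d(y,o)\le\theta j$ and $d(y',o')\le\theta j$, let $\Hh_Z(y,y')$ be the weight of the paths from $y$ to $y'$ whose last vertex is the only one ahead of $\lambda_Z$. Let $\mathcal E_j$ be the largest absolute value of a $2\times2$ minor of any such matrix $\Hh_Z$.

Let $\mathsf K$ be either $\Hh_Z$ or the matrix $\Gr(y,y')$, where in the second case $y^{-1}o$ and $o'^{-1}y'$ have length at most $Lj$ and cost at most $\theta j$. By Corollary~\ref{cor:cross}, a path counted by $\mathsf K$ crosses $\lambda_{Z_2}$, $\lambda_{Z_3}$ and $\lambda_{Z_4}$. We cut it at its first vertex ahead of each of these leaves.

Let $v\in V(\lambda_{Z_i})$ be a cut vertex at distance $r>\theta(j-1)$ from the end of $Z_i$. By (L1), we have $d_T(v,o)\ge r/C_0-1$ for a constant $C_0\geq1$. We take $\theta=\theta_0/(8C_0)$ and $j_0$ large, and claim that
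\[
c(y,v)\ge r/(2C_0).
\]
If $r>\theta_0(j-1)$, this follows from $c(y,v)\ge d_T(v,o)-\theta j$. Otherwise Corollary~\ref{cor:cross} applies to $Z_1$. A path from $y$ to $v$ then either has more than $r$ expensive letters, or meets $Z_1$ and so has at least $d_T(v,o)$ of them. This proves the claim.

By \eqref{eq:crude}, the paths with such a cut vertex have total weight at most
\[
\sum_{r>\theta(j-1)}\Lambda^{j+r}\eps^{r/(4C_0)}\le\Lambda^j\eps^{\theta_1j},\qquad\theta_1=\theta/(8C_0).
\]
The other paths are counted by a product $\mathsf A\,\Hh_{Z_3}\Hh_{Z_4}\mathsf B$ of matrices whose sizes and entries are at most $\Lambda^j$. By the Cauchy--Binet formula, every $2\times2$ minor of $\mathsf K$ has absolute value at most
\begin{equation}\label{eq:rec}
\Lambda^j\bigl(\mathcal E_{j-1}^2+\eps^{\theta_1j}\bigr).
\end{equation}

A cheap path counted by $\Hh_Z$ meets $Z$, by Corollary~\ref{cor:cross}. It thus lies in the tree of $Z$ and passes through the middle vertex of $Z$. So the cheap paths contribute a matrix of rank at most one, and \eqref{eq:noncheap} gives $\mathcal E_{j_0}\to0$ as $\eps\to0$. We may assume that $D$ is large compared with $\log\Lambda$. For small $\eps$, induction then shows that $\mathcal E_j\le e^{-Dj}$ for $j\ge j_0$, and that \eqref{eq:rec} is at most $e^{-Dj}$ for $j>j_0$.
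\end{proof}

For large $j$, put $z(j)=z_k$, where $k$ is largest with $\ell_{k+1}\le j$. Its height is at least $j/2$, and every supertile of height $j$ ends in it.

\begin{lemma}\label{lem:pump}
Given $L,D\ge1$, there is $j_1$ such that the following holds for all small $\eps$ and all $j\ge j_1$. Let $z=z(j)$, let $W$ be a product of at most $3m$ supertiles of height $j$, and let $a,b$ have length at most $Lj$ and cost at most $\theta j/2$. Then
\[
\Gr(azWb)\le\max\bigl\{e^{-Dj},\,(1+2^{-j})\Gr(azb)\bigr\}.
\]
\end{lemma}

\begin{proof}
Suppose that $P=\Gr(azWb)\ge e^{-Dj}$. Let $u$ be a product of consecutive blocks, in the sense of Lemma~\ref{lem:blocks}, taken from $W$ or from a supertile of height $2j$. Then $|u|\le Cj$ and $zu$ ends in $z$. Put $f(u)=\Gr(azuWb)/P$. By \eqref{eq:crude}, we have $f(u)+1\le e^{D_1j}$, with $D_1$ independent of $\eps$. When $uv$ is such a product, Lemma~\ref{lem:swap}, with $a_1z=azu$, $a_2=a$, $b_1=vWb$ and $b_2=Wb$, gives
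\[
|f(uv)-f(u)f(v)|\le e^{-D_2j}.
\]
Here $D_2$ is as large as we like, provided that $\eps$ is small.

If $u$ has blocks $U_1,\dots,U_r$, then $r\le m^{2j}$ and
\[
f(u)-\prod_if(U_i)=\sum_{i\ge2}\bigl(f(U_1\cdots U_i)-f(U_1\cdots U_{i-1})f(U_i)\bigr)\prod_{l>i}f(U_l).
\]
By induction on $r$, the products on the right are at most $e^{D_1j}$, and the left side is at most $m^{2j}e^{(D_1-D_2)j}\le4^{-j}$ in absolute value.

By Lemma~\ref{lem:blocks}, the product of $f$ over the blocks of a supertile of height $j$ is a number $\Phi$ that does not depend on the supertile. A supertile of height $2j$ gives $\Phi^{m^j}\le e^{D_1j}$. Hence, for large $j$,
\[
f(W)\le\exp(3D_1j\,m^{1-j})+4^{-j}\le1+3^{-j}.
\]
Finally, Lemma~\ref{lem:swap} with $a_1z=azW$, $a_2=a$, $b_1=b$ and $b_2=Wb$ gives $(1-e^{-D_2j})P\le f(W)\Gr(azb)$. The result follows.
\end{proof}

Repeated deletion yields a bound in which $\kappa$ no longer appears.

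\begin{lemma}\label{lem:four}
Given $D\ge1$, let $\eps$ be small enough. Let $\lambda$ and $\lambda'$ be leaves through the initial and terminal points of a narrow segment $J$. Then
\[
\Gr(y,y')\le4e^{-Dc(y,y')}\qquad\text{for all }y\in V(\lambda),\ y'\in V(\lambda').
\]
\end{lemma}

\begin{proof}
Put $g=y^{-1}y'$ and $n=c(g)$. For any fixed $L'$ and small $\eps$, the estimates \eqref{eq:crude} and \eqref{eq:noncheap} and the assumption $x\le1$ give
\begin{equation}\label{eq:short}
\Gr(g')\le2e^{-Dn}\qquad\text{whenever }|g'|\le L'(n+1)\text{ and }c(g')\ge n .
\end{equation}

By (L2), we may transport $J$ to the median in $T$ of its own tree and the trees of $y$ and $y'$. A path of least cost from $y$ to $y'$ then stays within $d_T$-distance $n$ of $J$. After we add at most one edge at each end, it crosses every leaf through $J$. By (L1), the points $y$ and $y'$ are within distance $C(n+1)$ of the ends of $J$. If the height of $J$ is at most a constant times $n+1$, we are done by \eqref{eq:short}. We may thus assume that it exceeds any fixed multiple of $n+1$.

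Lemma~\ref{lem:narrow} now gives $g=\alpha s\beta$ with $|\alpha|,|\beta|\le C(n+1)$. Here $s$ is the output of a complete stack under some $f_i$, of height $j_*\le C(n+1)$. The paths $f_i,f_{i+1},\dots,f_h$ descend to nested subwords $s=s_{j_*}\supseteq s_{j_*+1}\supseteq\dots\supseteq s_{j^*}$, where $s_j$ is a product of supertiles of height $j$.

Let $g_j$ be obtained from $\alpha s\beta$ by deleting all of $s_j$ except its first supertile, and put $g_{j^*+1}=g$. With $z=z(j)$, we can write
\[
g_j=azb,\qquad g_{j+1}=azWb,
\]
where $W$ is a product of at most $3m$ supertiles of height $j$. The elements $a$ and $b$ have length at most $C(j+n)$ and cost at most $C(n+1)$. So Lemma~\ref{lem:pump} applies for all $j\ge j_2=\max\{j_1,C_1(n+1)\}$, where $C_1$ is a large integer depending only on $\Gamma$. It gives
\[
\Gr(g)\le2\max\{e^{-Dj_2},\Gr(g_{j_2})\}.
\]

Since $|g_{j_2}|\le Cj_2$, it suffices by \eqref{eq:short} to show that $c(g_{j_2})\ge n$. Write $g_{j_2}=azb$ and $g=azUb$, where $U$ is cheap and $zU$ ends in $z$. By Corollary~\ref{cor:cross}, a word for $azb$ with fewer than $n$ expensive letters passes through $az'$ for some factorization $z=z'z''$. We have $zU=z'U'z''$ with $U'$ cheap. Inserting $U'$ at that point gives a word for $g$ with fewer than $n$ expensive letters, a contradiction.
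\end{proof}

\subsection{Closing the argument}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
By (L1), we can fix $D$ and $\kappa_1\ge4$, depending only on $\Gamma$, such that
\[
\sum_{y'\in V(\lambda)}4e^{-Dd_T(y,y')}\le\kappa_1
\]
for all $y$ and $\lambda$. We take $\kappa=2\kappa_1^2$.

The empty word is covered by \eqref{eq:noncheap}, so let $w$ be a nonempty cheap path starting at $1$. Every leaf through it meets a horizontal edge of a fixed geodesic with the same ends. By (L2), the path $w$ is covered by at most $|w|$ narrow segments. Segments of length at most $1$ are also narrow. So there are generic points $p_0<\dots<p_r$ on $w$, with $r\le2|w|$, such that $p_0$ and $p_r$ lie on the first and last edges and each $[p_{i-1},p_i]$ is narrow.

Cut each path from $1$ to $w$ at its first vertex ahead of the leaf through $p_i$, for $0<i<r$. Lemma~\ref{lem:four} gives $\Gr(w)\le\kappa_1^r\le(\kappa/2)^{|w|}$.
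\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
For a large integer $M$, let
\[
\mu_M=M\sum_{a\in A}a+\sum_{e\in E}e,
\]
and let $\rho$ be the radius of convergence of $F_{\mu_M}$. Write $\Gr_t$ for the Green function with $x=Mt$ and $\eps=t$. For $0<t<\rho$, closing up paths along a geodesic gives $\Gr_t(g)\le t^{-|g|}\Gr_t(1)$. For a supertile of height $j$ this yields $x^{m^j}\le t^{-Cj}\Gr_t(1)$. Hence $x\le1$ and $\eps\le1/M$.

The same inequality shows that $\kappa(t)=\sup_w\Gr_t(w)^{1/(|w|+1)}$, taken over cheap $w$, is finite for $t<\rho$. Its logarithm is convex in $\log t$, so it is continuous on $(0,\rho)$. It is at most $2$ for small $t$, and by Proposition~\ref{prop:boot} it takes no value in $(\kappa/2,\kappa]$. Thus \eqref{eq:hyp} holds for all $t<\rho$, and by monotone convergence it holds at $t=\rho$. Now \eqref{eq:crude} and \eqref{eq:cost} give
\[
\sum_n(n+1)\phi(\mu_M^n)\rho^n=\sum_g\Gr_\rho(g)\Gr_\rho(g^{-1})\le\sum_g\Lambda^{2|g|+2}M^{-|g|/C},
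\]
which is finite for large $M$.
\end{proof}

\section{A transcendence result for radii of convergence}\label{sec:trans}

We use the following case of a theorem of Corvaja and Zannier \cite[Corollary 5]{CZ}.

\begin{theorem}\label{thm:CZ}
Let $n_j$ and $T_j$ be positive integers, with $n_j$ increasing, $\liminf n_{j+1}/n_j>1$ and $\log T_j=o(n_j)$. Then $\sum_jT_j\alpha^{n_j}$ is transcendental for every algebraic $\alpha\in(0,1)$.
\end{theorem}

\subsection{From matrices to generating sets}
For a square matrix $X$ over a group algebra, put $F_X(t)=\sum_n\tr\phi(X^n)t^n$. The adjoint $X^*$ is obtained by transposing and inverting group elements.

\begin{lemma}\label{lem:real}
Let $H$ be a non-cyclic group, let $\mu\in\Q[H]$ have nonnegative coefficients and generating support $\Sigma$, and let $N\ge1$. There is $\xi>0$ with the following property. Let $X=\sum_{s\in\Sigma}X_ss$, where the $X_s$ are rational $N\times N$ matrices with entries in $[-\xi,\xi]$. Then, for arbitrarily large integers $\omega$, there are a finite group $K$ and a generating set $S$ of $H\times K$ whose sum projects to $\omega\mu$, such that
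\[
F_{H\times K;S}(t/\omega)=\frac{F_\mu(t)+NF_X(t)}{|K|}+\mathcal A(t),
\]
where $\mathcal A$ is algebraic over $\Q(t)$. If $\mu=\mu^*$ and $X=X^*$, then $S$ is symmetric. If $N=1$, then $K$ is abelian.
\end{lemma}

\begin{proof}
Let $K_0$ be the group of $N\times N$ signed permutation matrices. For $s\in\Sigma$ and $k\in K_0$, put
\[
\nu(s,k)=\bigl(\mu(s)+N\tr(X_s^{\mathsf T}k)\bigr)/|K_0|,
\]
which is positive when $\xi$ is small. By Schur orthogonality, $\nu$ acts as $\mu$ in the trivial representation of $K_0$, as $X$ in the standard representation, and as $0$ in the other irreducible representations. So $|K_0|F_\nu-F_\mu-NF_X$ is constant.

Choose a large integer $b$ such that every $b\nu(g)$ is an even integer, and an integer $n$ larger than all of these. Let $\Pi$ be the set of pairs $[g]=\{g,g^{-1}\}$ with $g\in\Sigma\times K_0$. Put $K=K_0\times(\Z/n\Z)^\Pi$ and
\[
S=\bigl\{(g,l):g\in\Sigma\times K_0,\ l\in(\Z/n\Z)^\Pi,\ l_{[g]}\in\{\pm1,\dots,\pm b\nu(g)/2\}\bigr\}.
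\]
A product that involves two different pairs can be given any last component, so $S$ generates $H\times K$.

We now apply the characters of $(\Z/n\Z)^\Pi$ to the sum of $S$. The trivial character gives $\omega\nu$, where $\omega=bn^{|\Pi|-1}$. A character that involves only the coordinate $[g]$ gives a combination of $g$ and $g^{-1}$ with algebraic coefficients. Its series is algebraic, since it is supported on a cyclic group. All other characters give $0$. Averaging over the characters proves the formula, and the last two claims are clear from the construction.
\end{proof}

The next lemma is the case we need of the phenomenon found in \cite{Ca}; see also \cite[\S\S9, 17]{Wo}. Let $\psi(z)=(\sqrt{1+4z^2}-1)/(2z)$ be the inverse of $s\mapsto s/(1-s^2)$ on $(0,1)$, so that $0<\psi'\le1$.

\begin{lemma}\label{lem:free}
Let $F=F_{H;S}$ and $\rho=\rho_{H,S}$, and suppose that $\rho^2(F(\rho)+\rho F'(\rho))<1$. Let $\rho'$ be the radius of convergence for the group $H\star\langle\sigma\mid\sigma^2\rangle$ with generating set $S\cup\{\sigma\}$. Then
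\[
1/\rho'=1/\rho+\psi(\rho F(\rho)).
\]
\end{lemma}

\begin{proof}
The series $U=1-1/F$ counts first returns in $H$. It has radius of convergence $\rho$, because $F(\rho)<\infty$. In the free product, let $Y(t)$ count the first returns that begin with $\sigma$, and put $u=t/(1-Y)$. The cogrowth series is $F(u)/(1-Y)$, and
\[
Y=\frac{t^2}{1-(1-Y)U(u)}.
\]
The right side is a power series in $t$ and $Y$ with nonnegative coefficients, and $Y(t)$ is its least fixed point in $[0,\infty]$. With $s=Y/t$, the equations become $1/t=1/u+s$ and $1/s=s+1/(uF(u))$. So the cogrowth series converges at $t>0$ if and only if
\[
1/t=1/u+\psi(uF(u))
\]
for some $u\in(0,\rho]$. By hypothesis the right side decreases on that interval, and the formula follows.
\end{proof}

\begin{corollary}\label{cor:values}
Let $H$ and $\mu$ be as in Lemma~\ref{lem:real}. Let $\rho$ be the radius of convergence of $F_\mu$, and suppose that $F_\mu'(\rho)<\infty$. Suppose also that, for every pair $(K,S)$ given by that lemma, the radii for $(H\times K,S)$ and for $((H\times K)\star\Z/2\Z,\,S\cup\{\sigma\})$ are algebraic. Then $\rho$ is algebraic, and so is $F_X(\rho)$ for every $X$ allowed by the lemma. For a given $X$, only the pairs obtained from $X$ and from the zero matrix are needed.
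\end{corollary}

\begin{proof}
Since $K$ is finite and $S$ generates, we have $\rho_{H\times K,S}=\rho/\omega$. Also $\mathrm{CL}(n;H\times K,S)\le\omega^n\phi(\mu^n)$. So Lemma~\ref{lem:free} applies when $\omega$ is large, and shows that $F_{H\times K;S}(\rho/\omega)$ is algebraic. All the series in Lemma~\ref{lem:real} are dominated by a multiple of $F_\mu$, so they converge at $\rho$, and $\mathcal A(\rho)$ is algebraic. Thus $F_\mu(\rho)+NF_X(\rho)$ is algebraic. We conclude by subtracting the case $X=0$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu=1+\mu_M\in\Z[\Gamma]$, and let $\rho$ be the radius of convergence of $F_\mu$. We have $tF_\mu(t)=uF_{\mu_M}(u)$ with $u=t/(1-t)$, so $F_\mu'(\rho)<\infty$. The groups $\Gamma\times K$ and $(\Gamma\times K)\star\Z/2\Z$ are hyperbolic. Suppose that the theorem is false. Then Corollary~\ref{cor:values} applies, and $\rho$ has a minimal polynomial $P(t)=\sum_{i=0}^rP_it^i$ over $\Q$. We will construct a matrix $X$ for which $F_X(\rho)$ is transcendental.

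Consider the regular language $\mathcal R=B^{-1}Q^+A^+(Q^{-1})^+$. There is a homomorphism from $\Gamma$ to $\langle a,b\mid ab=ba^m\rangle$ that sends horizontal letters to $a$ and states to $b$. It shows that a word of $\mathcal R$ equal to $1$ has, for some $j$, exactly $j$ letters from $Q$, $m^j$ letters from $A$ and $j$ letters from $Q^{-1}$. Its cheap part is determined by its other letters. The number $T_j$ of these words is therefore at most $C^j$, and it is positive by Lemma~\ref{lem:strips}(c). By Theorem~\ref{thm:CZ}, the series
\[
\Omega(t)=\sum_{j\ge1}T_j\,t^{m^j+2j+1}
\]
takes transcendental values at the algebraic points of $(0,1)$.

Take the obvious five-state deterministic automaton for $\mathcal R$. For $0\le i\le r$, add a new path of length $i+1$ from its final state to its initial state, with all edges labelled by $1\in\Gamma$. Let $N$ be the resulting number of states, and let $\xi$ be a small positive rational as in Lemma~\ref{lem:real}. Give every edge the weight $\xi$, except that the last edge of the $i$th new path has weight $\zeta P_i\xi^{-i}$. Here $\zeta>0$ is rational, and so small that these weights lie in $[-\xi,\xi]$. Let $X$ be the weighted adjacency matrix.

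The new paths have generating function $p(t)=\zeta tP(t)$. Put $R(t)=\sum_v(\xi t)^{\mathrm{len}(v)}v\in\ell^1(\Gamma)$, where $v$ runs over $\mathcal R$ and $\mathrm{len}(v)$ is its number of letters. A nonempty closed path that avoids the initial state is labelled by a word over one of $Q$, $A$ or $Q^{-1}$, and such a word is not equal to $1$. We count the other closed paths by their number $k$ of visits to the initial state. Since $\phi$ is a trace, this gives
\[
\sum_{n\ge1}\frac{\tr\phi(X^n)}n\,t^n=\sum_{k\ge1}\frac{p(t)^k}k\,\phi\bigl(R(t)^k\bigr).
\]
For small $\xi$, everything converges absolutely on a disc of radius greater than $\rho$. We apply $t\,d/dt$ at $t=\rho$. The polynomial $p$ has a simple zero there, so only the term $k=1$ contributes, and
\[
F_X(\rho)=N+\rho\,p'(\rho)\,\Omega(\xi\rho).
\]
This number is transcendental, contrary to Corollary~\ref{cor:values}.
\end{proof}

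\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $\mu=\sum_i(x_i+x_i^{-1})$, where $x_1,\dots,x_5$ is a basis of $\Z^5$. Then $\rho=1/10$, and $F_\mu'(\rho)<\infty$ because the return probabilities are $O(n^{-5/2})$. For the $1\times1$ matrix $X=\xi(x_1+x_1^{-1}+x_2+x_2^{-1})$, with $\xi>0$ small and rational, we have
\[
F_X(\rho)=\sum_{n\ge0}\binom{2n}n^2(\xi\rho)^{2n}=\frac2\pi\int_0^1\frac{du}{\sqrt{(1-u^2)(1-16\xi^2\rho^2u^2)}}.
\]
Schneider \cite{Sc} proved that a nonzero period of a holomorphic differential on an elliptic curve, both defined over $\overline\Q$, has transcendental ratio with $\pi$. So $F_X(\rho)$ is transcendental. The radii $\rho/\omega$ are rational. By Corollary~\ref{cor:values}, one of the two free products obtained from $X$ and from $0$ has a transcendental radius. In both cases $K$ is abelian and the generating set is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
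By Agol's virtual fibering theorem \cite{Ag}, the group $H$ contains a subgroup $H_0\rtimes\langle\tau\rangle$, where $H_0$ is a closed surface group and $\tau$ acts as a pseudo-Anosov map. Fix a symmetric generating set of $H_0$ and a nontrivial generator $g$. The length of $\tau^jg\tau^{-j}$ in $H_0$ is comparable to the $j$th power of the dilatation, as one sees in the singular flat metric \cite{FLP}. After replacing $\tau$ by a power, we may assume that these lengths at least double at each step.

The shortlex normal forms of $H_0$ form a regular language $\mathcal L$ \cite{Ep}. The language $\tau^+g(\tau^{-1})^+\mathcal L$ has exactly one word equal to $1$ for each $j\ge1$. By Theorem~\ref{thm:CZ}, the length generating function $\Omega$ of these words is transcendental at rational points of $(0,1)$.

Let $M$ be the transition matrix, over $\Z[H]$, of a deterministic automaton for this language. Let $v_0$ and $v_1$ be the indicator row vectors of its initial and final states. For a small rational $\xi>0$, put $V=1-\xi M$ and $R=(V^*V)^{-1}$. Then
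\begin{equation}\label{eq:pol}
\Omega(\xi)=\phi(v_0V^{-1}v_1^*)=\phi\bigl(v_0R\,(v_1V)^*\bigr).
\end{equation}

Let $\mu$ be the uniform probability measure on a finite symmetric generating set of $H$ that contains $1$ and the supports of $M$ and $M^*M$. In Lemma~\ref{lem:real} we then have $\omega=|S|$. Since $H$ is non-amenable, $F_\mu$ converges beyond $t=1$. Suppose that the theorem is false. Comparing $X$ with the zero matrix as before, we find that $F_X(1)$ is algebraic for every self-adjoint $X$ allowed by that lemma.

Let $v$ be a small rational combination of $v_0$ and $v_1V$. Define $X$ by the first formula below; block inversion gives the second:
\[
1-X=\begin{pmatrix}V^*V+v^*v&-v^*\\-v&1\end{pmatrix},\qquad F_X(1)=\tr\phi(R)+1+\phi(vRv^*).
\]
Comparing with $v=0$ shows that $\phi(vRv^*)$ is algebraic. By polarization, so is the number \eqref{eq:pol}, a contradiction.

Finally, an algebraic series with integer coefficients takes algebraic values at the rational points of its disc of convergence. So $F_{G;S}$ is not algebraic.
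\end{proof}

Theorem~\ref{thm:main} gives up symmetry of the generating set, and Theorem~\ref{thm:abelian} gives up hyperbolicity. Our method cannot keep both.

\begin{question}
Is there a hyperbolic group $G$ with a finite symmetric generating set $S$ for which $\rho_{G,S}$ is transcendental?
\end{question}

\end{document}
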